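\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\title[Beurling integers with bounded remainder]{On Beurling generalized integers with bounded remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the estimate $N(x)=ax+O(1)$ for a system of Beurling generalized integers forces additive relations among them. Every generalized prime is then a rational function, with coefficients $\pm1$, of the terms of a subsequence whose reciprocals have a finite sum. In particular, the primes cannot be algebraically independent. We also find all systems with bounded remainder whose non-integral primes have a finite reciprocal sum. This solves Beurling's uniqueness problem for bounded remainders in a large class of systems. The problem remains open in general.
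\end{abstract}

\maketitle

\section{Introduction}
A Beurling generalized prime system $\mathcal{P}$ is a sequence of real numbers $1<p_1\leq p_2\leq\dots$ tending to infinity. Its generalized integers \cite{beurling,DZ} are the finite products $1=n_0<n_1\leq n_2\leq\dots$ of the $p_k$, each formal product being listed once. The two sequences are counted by
\[
N(x)=\sum_{n_k\leq x}1 \quad\mbox{and}\quad \pi(x)=\sum_{p_k\leq x}1 .
\]
We write $\mathbb{P}$ for the ordinary primes, and we call a set of numbers \emph{thin} if the sum of their reciprocals converges.

These systems were introduced to find out how much of prime number theory survives without addition. Regularity of $N$ has so far been found to say very little about the individual primes. Diamond \cite{Diamond1977} proved that
\begin{equation}
\label{eq1.1}
\int_{2}^{\infty}\left|\pi(x)-\frac{x}{\log x}\right|\frac{\mathrm{d}x}{x^{2}}<\infty
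\end{equation}
implies $N(x)\sim ax$ for some $a>0$. Shorter proofs and extensions are due to Debruyne and Vindas \cite{DV} and to Kahane \cite{kahane2017}. Even a power saving in the remainder is compatible with randomly chosen primes and with the failure of the Riemann hypothesis \cite{DMV}. One may then ask how regular $N$ has to be before additive structure reappears.

Beurling himself conjectured that $N(x)=x+o(\log x)$ holds only for $\mathcal{P}=\mathbb{P}$; see \cite[p.~103]{erdos} and \cite{olofsson}. Olofsson \cite{olofsson} found, for each $c>0$, other systems with $|N(x)-\lfloor x\rfloor|<c\log x$. Pavlenkov \cite{pavlenkov1,pavlenkov2} has recently disproved the conjecture by replacing a sparse sequence of ordinary primes by their square roots, and he proposed a revised conjecture with the remainder $o((\log x)^{\log 2/\log 3})$.

The rigidity theorems that we know of impose some structure from the outset. Lagarias \cite{lagarias} classified the systems of rational integers whose gaps are bounded above and below. Hilberdink \cite{hilberdink} treated the case of a periodic remainder. Ruzsa \cite{ruzsa} showed that the gaps cannot stay bounded below if one omits a thin set of ordinary primes and adjoins a non-integer. We are not aware of an earlier result that derives any arithmetic information on arbitrary real primes from the size of the remainder, even under the assumption
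\begin{equation}
\label{eq1.2}
N(x)=ax+O(1), \qquad a>0 .
\end{equation}

The main result of this article provides such information. It needs no hypothesis other than \eqref{eq1.2}.

\begin{theorem}\label{th1}
Suppose that \eqref{eq1.2} holds. Then $\mathcal{P}$ has a thin subsequence $q_1<q_2<\dots$, finite or infinite, such that every $p\in\mathcal{P}$ can be written as
\begin{equation}
\label{eq1.3}
p=\frac{\pm m_1\pm\dots\pm m_r}{\pm m'_1\pm\dots\pm m'_s}.
\end{equation}
Here the $m_i$ are distinct squarefree products of the $q_j\leq p$, and so are the $m'_i$; the empty product $1$ is allowed. In particular,
\[
\sum_{p_k\notin\, \mathbb{Q}(p_1,\dots,p_{k-1})}\frac{1}{p_k}<\infty ,
\]
and the generalized primes are not algebraically independent.
\end{theorem}

Since $\sum 1/p_k$ diverges, almost every prime is thus confined to a finite set of numbers determined by its predecessors. The proof compares two amounts of information. As $N$ is integer valued, the integers near a point $y$ reveal the value of $ay$ modulo $1$. We use this at many points $y=x/d$ at once. In the absence of additive relations the values $ax/d$ behave independently. The neighborhoods of the points $x/d$, on the other hand, are made of the same few integers divided by different $d$, and these are too few to carry so much information. A stronger statement is given in Theorem \ref{th3}.

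Our second result describes the solutions of \eqref{eq1.2} that are close to being integral. Call a system \emph{standard} if
\begin{equation}
\label{eq1.4}
\mathcal{P}=(\mathbb{P}\setminus Q)\cup\{r^{1/k_r}:r\in R\},
\end{equation}
where $R\subseteq Q\subset\mathbb{P}$ are finite sets and the $k_r\geq2$ are integers. These are finite versions of Pavlenkov's systems, and they all satisfy \eqref{eq1.2}.

\begin{theorem}\label{th2}
Suppose that the generalized primes which are not rational integers form a thin set. Then \eqref{eq1.2} holds for some $a>0$ if and only if $\mathcal{P}$ is standard.
\end{theorem}

The two theorems combine into a uniqueness result. We say that a sequence of real numbers is \emph{free} if none of its terms lies in the field generated over $\mathbb{Q}$ by the preceding ones. Algebraically independent numbers form a free sequence, and so do proper roots of distinct ordinary primes.

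\begin{corollary}\label{cor1}
Suppose that the non-integral generalized primes can be split into a thin set and finitely many free sequences. If \eqref{eq1.2} holds, then $\mathcal{P}$ is standard. If $N(x)=x+O(1)$, then $\mathcal{P}=\mathbb{P}$.
\end{corollary}

We expect that every system satisfying \eqref{eq1.2} is standard, but we do not prove this, nor do we decide Pavlenkov's revised conjecture. What remains of the bounded case is discussed in Section \ref{sec5}, together with some examples.

\section{Averaging and counting tools}\label{sec2}
In this section and the next we assume \eqref{eq1.2}. We put $N(x)=0$ for $0\leq x<1$ and write
\[
E(x)=N(x)-ax,\qquad C=\sup_{x\geq0}|E(x)|,\qquad e(x)=e^{2\pi ix}.
\]

\begin{lemma}\label{l1}
The generalized primes are multiplicatively independent.
\end{lemma}
\begin{proof}
Suppose that two different formal products $m$ and $m'$ have the same value. Then the $n+1$ formal products $m^{j}(m')^{n-j}$, $0\leq j\leq n$, are different and have a common value. The jumps of $N$ do not exceed $2C$, so this is impossible for large $n$.
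\end{proof}

We may therefore identify generalized integers with their values. Divisibility among them will always refer to the factorization into generalized primes.

We need a mean value that is invariant under both translations and dilations. Fix a non-principal ultrafilter $\mathcal{U}$ on $\mathbb{N}$ and set
\[
\mathcal{M}f=\lim_{n\to\mathcal{U}}\frac{1}{\log n}\int_{1}^{n}f(x)\frac{\mathrm{d}x}{x},
\]
where $f$ is a function on $[0,\infty)$ that is either bounded and measurable or non-negative and locally integrable. This mean is additive, homogeneous and monotone, and $\mathcal{M}1=1$. For bounded $f$ it does not change if $f(x)$ is replaced by $f(x+h)$ or by $f(x/d)$, with $h,d>0$. Integration by parts gives
\begin{equation}
\label{eq2.1}
\mathcal{M}f\leq\limsup_{X\to\infty}\frac1X\int_{0}^{X}f(x)\,\mathrm{d}x \qquad (f\geq0).
\end{equation}

For a positive integer $H$, consider the moving average
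\[
E_H(x)=\frac1H\int_{0}^{H}E(x+h)\,\mathrm{d}h .
\]
It satisfies
\begin{equation}
\label{eq2.2}
|E_H(x)-E_H(y)|\leq \frac{2C|x-y|}{H}.
\end{equation}

\begin{lemma}\label{l2}
For each $\varepsilon>0$ there is $H$ such that $\mathcal{M}|E_H-E_{H'}|\leq\varepsilon$ for all integers $H'\geq H$.
\end{lemma}
\begin{proof}
Form the Hilbert space obtained from the bounded measurable functions with the semi-inner product $\mathcal{M}(f\overline{g})$. The shift $Sf(x)=f(x+1)$ acts on it as an isometry, and $E_H=H^{-1}\sum_{h=0}^{H-1}S^{h}E_1$. By von Neumann's mean ergodic theorem, $\{E_H\}$ is a Cauchy sequence. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

A finite set of real numbers is \emph{dissociated} if no non-trivial combination of its elements with coefficients $0,\pm1$ vanishes. The next lemma is a form of Rudin's inequality \cite{rudin}, and we include the usual proof.

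\begin{lemma}\label{l3}
Let $\{\xi_1,\dots,\xi_D\}$ be a dissociated set with $D$ elements. There is $\ell>0$ such that, for every interval $I$ of length $\ell$ and all complex numbers $w_j$ of modulus $1$, the set
\[
\Big\{x\in I:\ \Re e\sum_{j=1}^{D}w_je(\xi_jx)\geq \frac D2\Big\}
\]
has measure at most $2\ell e^{-D/8}$.
\end{lemma}
\begin{proof}
By convexity, $e^{ty}\leq\cosh t+y\sinh t$ for $|y|\leq1$. Taking $t=1/2$, we get
\[
\exp\Big(t\,\Re e\sum_{j}w_je(\xi_jx)\Big)\leq\prod_{j}\big(\cosh t+\sinh t\,\Re e\,(w_je(\xi_jx))\big).
\]
The right side is a trigonometric polynomial. Its constant term is $\cosh^{D}t\leq e^{D/8}$, because the $\xi_j$ are dissociated. Its other frequencies lie in a fixed finite set of non-zero numbers, and its coefficients are bounded independently of the $w_j$. Hence its average over $I$ is at most $2e^{D/8}$ if $\ell$ is large enough, uniformly in $I$ and the $w_j$. On the set in question the left side is at least $e^{D/4}$.
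\end{proof}

Finally, let $F$ be a finite set and $\delta>0$. By a \emph{code} on $F$ we mean a finitely supported function $\nu:F\times\{0,1,2,\dots\}\to\{0,1,2,\dots\}$. Its \emph{cost} is
\[
\|\nu\|=\sum_{\omega\in F}\sum_{j\geq0}(1+\delta j)\,\nu(\omega,j).
\]

\begin{lemma}\label{l4}
Given $\delta,\gamma>0$, there is $\kappa>0$ such that every finite set $F$ carries at most $e^{\gamma|F|}$ codes of cost at most $\kappa|F|$.
\end{lemma}
\begin{proof}
For any $\lambda>0$, the number of these codes does not exceed
\[
e^{\lambda\kappa|F|}\sum_{\nu}e^{-\lambda\|\nu\|}=\Big(e^{\lambda\kappa}\prod_{j\geq0}\big(1-e^{-\lambda(1+\delta j)}\big)^{-1}\Big)^{|F|}.
\]
Choose $\lambda$ so large that the infinite product is at most $e^{\gamma/2}$, and take $\kappa=\gamma/(2\lambda)$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec3}
For a finite set $\mathcal{Q}\subset\mathcal{P}$, let $F(\mathcal{Q})$ be the set of the $2^{|\mathcal{Q}|}$ squarefree products of its elements. We prove that every large part of $F(\mathcal{Q})$ contains an additive relation, as soon as $\mathcal{Q}$ has a large reciprocal sum.

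\begin{theorem}\label{th3}
Suppose that \eqref{eq1.2} holds and let $0<\eta\leq1$. There is a constant $L$, depending on $\eta$ and on the system, with the following property. If $\mathcal{Q}\subset\mathcal{P}$ is finite and
\[
\sum_{q\in\mathcal{Q}}\frac1q\geq L,
\]
then no subset of $F(\mathcal{Q})$ with at least $\eta\,2^{|\mathcal{Q}|}$ elements is dissociated.
\end{theorem}

That a bounded remainder produces an eigenfunction through the identity $e(E(x))=e(-ax)$ is a familiar observation in ergodic theory and statistical mechanics; see \cite{AGL}. We apply it here to many dilates of the system simultaneously.

\begin{proof}
We first fix the parameters that do not depend on $\mathcal{Q}$. Let $\varepsilon=1/200$ and take $H$ from Lemma \ref{l2}. Choose $0<\delta\leq1$ with
\begin{equation}
\label{eq3.1}
2\delta(aH+2C)\leq\varepsilon .
\end{equation}
Take $\kappa$ from Lemma \ref{l4}, with this $\delta$ and $\gamma=\eta/16$. Then choose $L$ so large that
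\begin{equation}
\label{eq3.2}
8aHe^{-L/2}\leq\kappa\quad\mbox{and}\quad \eta\,2^{L}\geq32 .
\end{equation}

Let $\mathcal{Q}$ be as in the statement, and write $F=F(\mathcal{Q})$ and $q^{*}=\prod_{q\in\mathcal{Q}}q$. Assume that $F_0\subseteq F$ is dissociated and has $D\geq\eta|F|$ elements. Since $|\mathcal{Q}|\geq L$, we have $D\geq32$. The set $F_1=\{q^{*}/d:d\in F_0\}$ is also contained in $F$, and the frequencies $a/d$ with $d\in F_1$ form a dissociated set. Let $\ell$ be the length that Lemma \ref{l3} assigns to them. Fix an integer $H'\geq H$ such that $2C\ell/H'\leq\varepsilon$.

\smallskip
\emph{Step 1. A code for the integers near $x$.} For a generalized integer $b$, let $\omega(b)\in F$ be the product of those $q\in\mathcal{Q}$ that divide $b$. Given $x\geq0$, consider the finite set
\[
B_x=\{b:\ x<b\leq x+H\omega(b)\}
\]
of generalized integers. For $b\in B_x$ put
\[
u_b=\frac{b-x}{H\omega(b)}\in(0,1]\quad\mbox{and}\quad j_b=\left\lfloor\frac{1}{\delta}\log\frac{1}{u_b}\right\rfloor ,
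\]
so that
\begin{equation}
\label{eq3.3}
u_b\leq e^{-\delta j_b}\leq e^{\delta}u_b .
\end{equation}
We define a code $\nu_x$ on $F$ by letting $\nu_x(\omega,j)$ be the number of $b\in B_x$ with $\omega(b)=\omega$ and $j_b=j$.

This single code determines, up to a small error, all the quantities
\[
V_d(x)=E_H(x/d)-E(x/d),\qquad d\in F .
\]
Indeed, with $t_{+}=\max(t,0)$, we have
\[
V_d(x)+\frac{aH}{2}=\frac1H\int_0^H\big(N(x/d+h)-N(x/d)\big)\,\mathrm{d}h=\sum_{n_k>x/d}\Big(1-\frac{n_k-x/d}{H}\Big)_{+}.
\]
Substitute $b=dn_k$, which runs over the multiples of $d$ exceeding $x$. The conditions $d\mid b$ and $d\mid\omega(b)$ are equivalent. A non-zero term has $b-x<Hd\leq H\omega(b)$, and so comes from some $b\in B_x$. Therefore
\[
V_d(x)=-\frac{aH}{2}+\sum_{b\in B_x,\ d\mid\omega(b)}\Big(1-u_b\frac{\omega(b)}{d}\Big)_{+}.
\]
For an arbitrary code $\nu$, set
\[
W_d(\nu)=-\frac{aH}{2}+\sum_{\omega\in F,\ d\mid\omega}\ \sum_{j\geq0}\nu(\omega,j)\Big(1-e^{-\delta j}\frac{\omega}{d}\Big)_{+}.
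\]
Then $W_d(\nu_x)$ arises from $V_d(x)$ on replacing each $u_b$ by $e^{-\delta j_b}$. By \eqref{eq3.3}, a term with $u_b\omega(b)/d>1$ is zero both before and after this replacement. Every other term changes by at most $e^{\delta}-1\leq2\delta$, and there are $N(x/d+H)-N(x/d)\leq aH+2C$ such terms. In view of \eqref{eq3.1},
\begin{equation}
\label{eq3.4}
|V_d(x)-W_d(\nu_x)|\leq\varepsilon \qquad (x\geq0,\ d\in F).
\end{equation}

\smallskip
\emph{Step 2. The code is cheap on average.} Fix $\omega\in F$. The generalized integers $b$ with $\omega(b)=\omega$ are the products of $\omega$ with a generalized integer having no prime factor in $\{q\in\mathcal{Q}:q\nmid\omega\}$. By inclusion-exclusion, their density is
\[
\frac{a}{\omega}\prod_{q\in\mathcal{Q},\ q\nmid\omega}\Big(1-\frac1q\Big).
\]
Each of them belongs to $B_x$ when $0<b-x\leq H\omega$, and then contributes at most $1+\log(H\omega/(b-x))$ to $\|\nu_x\|$. The integral of this bound with respect to $x$ is at most $2H\omega$. Using \eqref{eq2.1} and \eqref{eq3.2}, we obtain
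\begin{align}
\label{eq3.5}
\mathcal{M}\|\nu_x\|&\leq 2aH\sum_{\omega\in F}\ \prod_{q\in\mathcal{Q},\ q\nmid\omega}\Big(1-\frac1q\Big)=2aH|F|\prod_{q\in\mathcal{Q}}\Big(1-\frac1{2q}\Big)\\
&\leq 2aH|F|e^{-L/2}\leq\frac{\kappa|F|}{4}.\notag
\end{align}

\smallskip
\emph{Step 3. The code predicts too much.} Because $N$ takes integer values,
\begin{equation}
\label{eq3.6}
e(ax/d)\,e\big(E_H(x/d)-V_d(x)\big)=e(N(x/d))=1 .
\end{equation}
Let
\[
\theta_d(x)=E_{H'}\big(\ell\lfloor x/\ell\rfloor/d\big).
\]
This function is constant on each interval $I_k=[k\ell,(k+1)\ell)$. By \eqref{eq2.2} it differs from $E_{H'}(x/d)$ by at most $\varepsilon$. Lemma \ref{l2} and the dilation invariance of $\mathcal{M}$ then give $\mathcal{M}|E_H(x/d)-\theta_d(x)|\leq2\varepsilon$. Together with \eqref{eq3.4}, this shows that
\[
\Delta(x)=\frac1D\sum_{d\in F_1}\Big(|E_H(x/d)-\theta_d(x)|+|V_d(x)-W_d(\nu_x)|\Big)
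\]
has mean $\mathcal{M}\Delta\leq3\varepsilon$. Let $\mathcal{G}$ be the set of $x$ for which
\[
\Delta(x)\leq\frac{1}{4\pi}\quad\mbox{and}\quad\|\nu_x\|\leq\kappa|F| ,
\]
and let $\chi_{\mathcal{G}}$ be its characteristic function. Markov's inequality and \eqref{eq3.5} yield
\begin{equation}
\label{eq3.7}
\mathcal{M}\chi_{\mathcal{G}}\geq1-12\pi\varepsilon-\frac14>\frac12 .
\end{equation}

For $x\in\mathcal{G}$, the identity \eqref{eq3.6} and the inequality $\cos2\pi t\geq1-2\pi|t|$ imply
\[
\Re e\sum_{d\in F_1}e\big(\theta_d(x)-W_d(\nu_x)\big)\,e(ax/d)\geq D(1-2\pi\Delta(x))\geq\frac D2 .
\]
Fix an interval $I_k$ and a code $\nu$. On the set of $x\in\mathcal{G}\cap I_k$ with $\nu_x=\nu$, the coefficients $e(\theta_d(x)-W_d(\nu_x))$ do not depend on $x$. So this set has measure at most $2\ell e^{-D/8}$, by Lemma \ref{l3}. By Lemma \ref{l4}, at most $e^{\eta|F|/16}\leq e^{D/16}$ codes occur on $\mathcal{G}$. Hence $\mathcal{G}\cap I_k$ has measure at most $2\ell e^{-D/16}$ for every $k$, and \eqref{eq2.1} gives
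\[
\mathcal{M}\chi_{\mathcal{G}}\leq2e^{-D/16}\leq2e^{-2}<\frac12 .
\]
This contradicts \eqref{eq3.7}.
\end{proof}

We now deduce Theorem \ref{th1}. Go through the generalized primes in increasing order. Select $p$ if $F(\mathcal{Q}\cup\{p\})$ is dissociated, where $\mathcal{Q}$ is the set of primes selected before $p$. By Theorem \ref{th3} with $\eta=1$, the selected primes $q_1<q_2<\dots$ satisfy $\sum1/q_j\leq L$. Each of them trivially has the form \eqref{eq1.3}.

If $p$ is not selected, there is a relation
\[
R_1+pR_2=0,
\]
where $R_1$ and $R_2$ are combinations of the elements of $F(\mathcal{Q})$ with coefficients $0,\pm1$, not all zero. If the number $R_2$ were zero, so would be $R_1$, and then all the coefficients would vanish, because $F(\mathcal{Q})$ is dissociated. Thus $p=-R_1/R_2$, which is \eqref{eq1.3}.

It follows that a prime $p_k\notin\mathbb{Q}(p_1,\dots,p_{k-1})$ must be one of the $q_j$. Finally, $\sum1/p_k$ diverges, since otherwise the Euler product would show that $\sum1/n_k$ converges, contrary to \eqref{eq1.2}. So some prime lies in the field generated by the preceding ones. The proof of Theorem \ref{th1} is complete.

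\section{Proof of Theorem \ref{th2}}\label{sec4}
We denote the Riemann zeta function by $\zeta_{\mathbb{P}}$, and the zeta function of the system by
\[
\zeta(s)=\sum_{k}n_k^{-s}=\prod_k(1-p_k^{-s})^{-1}.
\]
For the standard system \eqref{eq1.4}, the quotient
\begin{equation}
\label{eq4.1}
\frac{\zeta(s)}{\zeta_{\mathbb{P}}(s)}=\prod_{p\in Q\setminus R}(1-p^{-s})\prod_{r\in R}\ \sum_{j=0}^{k_r-1}r^{-js/k_r}
\end{equation}
is a finite Dirichlet series. So $N(x)$ is a finite linear combination of functions $\lfloor x/u\rfloor$, and \eqref{eq1.2} holds.

For the converse we need to know that infinitely many such functions cannot add up to a bounded remainder. The following lemma rests on the Möbius inversion of the sawtooth function, which goes back to Davenport \cite{davenport}. Norms are taken with respect to counting measure on $(0,\infty)$.

\begin{lemma}\label{l5}
Let $g$ be a real function on $(0,\infty)$, supported on a subset of $[1,\infty)$ without finite accumulation points, such that $\sum_u|g(u)|/u<\infty$. Suppose that
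\[
S(x)=\sum_{u}g(u)\left\lfloor\frac xu\right\rfloor
\]
satisfies $|S(x)-ax|\leq C$ for $x\geq0$. Then, for each $\rho>2$,
\[
\|g\|_{\rho}\leq\sqrt2\,\pi\, C\,\zeta_{\mathbb{P}}(\tau)^{1/\tau},\qquad\mbox{where }\ \tau=\frac{2\rho}{\rho+2}>1 .
\]
In particular, if $g$ is integer valued, its support is finite.
\end{lemma}
\begin{proof}
For $v>0$, put
\[
h(v)=\sum_{j=1}^{\infty}\frac{g(jv)}{j},
\]
an absolutely convergent series. The average $X^{-1}\sum_{m\leq X/u}e(-mu/v)$ is at most $1/u$ in modulus. As $X\to\infty$, it tends to $1/u$ if $u/v$ is an integer and to $0$ otherwise. By dominated convergence,
\[
\lim_{X\to\infty}\frac1X\int_{0}^{X}e(-x/v)\,\mathrm{d}S(x)=\sum_{j=1}^{\infty}\frac{g(jv)}{jv}=\frac{h(v)}{v}.
\]
Integrating by parts, we find
\[
\lim_{X\to\infty}\frac1X\int_{0}^{X}(S(x)-ax)\,e(-x/v)\,\mathrm{d}x=\frac{h(v)}{2\pi i}.
\]
Bessel's inequality for the frequencies $\pm1/v$ now shows that $\|h\|_2\leq\sqrt2\,\pi C$.

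Let $P_y$ be the product of the ordinary primes up to $y$, and let $\mu$ be the ordinary Möbius function. Then
\[
g_y(v):=\sum_{d\mid P_y}\frac{\mu(d)}{d}\,h(dv)=\sum_{(m,P_y)=1}\frac{g(mv)}{m},
\]
and the right side tends to $g(v)$ as $y\to\infty$. The function $g_y$ is a convolution on the multiplicative group $(0,\infty)$, regarded as a discrete group. Since $1+1/\rho=1/2+1/\tau$, Young's inequality gives $\|g_y\|_{\rho}\leq\zeta_{\mathbb{P}}(\tau)^{1/\tau}\|h\|_2$. The assertion follows from Fatou's lemma.
\end{proof}

Assume now that \eqref{eq1.2} holds and that the non-integral primes form a thin set. By Lemma \ref{l1}, the $p_k$ are distinct and multiplicatively independent. Let
\[
Q=\mathbb{P}\setminus\mathcal{P}\quad\mbox{and}\quad A=\mathcal{P}\setminus\mathbb{P}
\]
be the sets of deleted and of added primes.

We first check that both sets are thin. As $\sigma\to1^{+}$, we have $\zeta(\sigma)/\zeta_{\mathbb{P}}(\sigma)\to a$. Taking logarithms,
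\begin{equation}
\label{eq4.2}
\sum_{q\in A}q^{-\sigma}=\sum_{p\in Q}p^{-\sigma}+O(1).
\end{equation}
The integers in $A$ are composite. Any $k$ of them have, between them, at least $k$ ordinary prime factors in $Q$. Indeed, suppose that they had fewer, and that they had $l$ ordinary prime factors in $\mathcal{P}$. Then $k+l$ generalized primes would lie in a group of rank less than $k+l$.

By Hall's marriage theorem, the members of any finite set of integers in $A$ can therefore be matched with distinct prime factors from $Q$. A composite number is at least twice as large as any of its prime factors. Since the non-integers in $A$ form a thin set, we conclude that
\[
\sum_{q\in A}q^{-\sigma}\leq\frac12\sum_{p\in Q}p^{-\sigma}+O(1).
\]
Comparison with \eqref{eq4.2} shows that $Q$ and $A$ are thin.

Next, expand
\[
G(s)=\frac{\zeta(s)}{\zeta_{\mathbb{P}}(s)}=\prod_{p\in Q}(1-p^{-s})\prod_{q\in A}(1-q^{-s})^{-1}=\sum_{u}g(u)u^{-s}.
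\]
The coefficients $g(u)$ are integers, $\sum_u|g(u)|/u<\infty$, and $N(x)=\sum_ug(u)\lfloor x/u\rfloor$. By Lemma \ref{l5}, $g$ has finite support. Let $\Gamma$ be the multiplicative group generated by this support.

We claim that $A\cup Q\subseteq\Gamma$. If not, let $u$ be the least element of $A\cup Q$ outside $\Gamma$. Every product of smaller elements of $A\cup Q$ belongs to $\Gamma$, and so differs from $u$. As $A$ and $Q$ are disjoint, it follows that $g(u)=\pm1$. But then $u\in\Gamma$, a contradiction. Each of the sets $A$ and $Q$ is multiplicatively independent, and $\Gamma$ has finite rank. Thus both sets are finite.

We now have an identity between entire functions,
\[
G(s)\prod_{q\in A}(1-q^{-s})=\prod_{p\in Q}(1-p^{-s}).
\]
Given $q\in A$, put $s=2\pi i/\log q$. The left side vanishes, so $\log p/\log q$ is an integer $k$ for some $p\in Q$. That is, $q=p^{1/k}$, and $k\geq2$ because $q\notin\mathbb{P}$. By Lemma \ref{l1}, two different elements of $A$ cannot be roots of the same $p$. Hence $\mathcal{P}$ is standard, and Theorem \ref{th2} is proved.

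The argument also bounds the size of the modification. The Dirichlet polynomial \eqref{eq4.1} has $2^{|Q\setminus R|}\prod_{r\in R}k_r$ terms, all with coefficients $\pm1$. According to Lemma \ref{l5}, this number is $O_{\varepsilon}(C^{2+\varepsilon})$ for every $\varepsilon>0$.

\section{The relation $N(x)=x+O(1)$}\label{sec5}
We use a theorem of Besicovitch \cite{besicovitch}: if $r_1,\dots,r_n$ are distinct ordinary primes and $k_1,\dots,k_n$ are positive integers, then the products $\prod_i r_i^{j_i/k_i}$ with $0\leq j_i<k_i$ are linearly independent over $\mathbb{Q}$. It shows, in particular, that proper roots of distinct ordinary primes form a free sequence.

\begin{proof}[Proof of Corollary \ref{cor1}]
The squarefree products of the first $n$ terms of a free sequence are linearly independent over $\mathbb{Q}$. This follows by induction on $n$. A linear relation can be written as $R_1+qR_2=0$, where $q$ is the $n$th term and $R_1,R_2$ involve only earlier terms, and freeness forces $R_2=R_1=0$.

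These products are therefore dissociated. If \eqref{eq1.2} holds, Theorem \ref{th3} shows that every free sequence of generalized primes is thin. So the non-integral primes form a thin set, and $\mathcal{P}$ is standard by Theorem \ref{th2}.

The density $a$ of a standard system is the value of \eqref{eq4.1} at $s=1$. If $R\neq\emptyset$, this value is irrational, by Besicovitch's theorem. If $R=\emptyset$ and $Q\neq\emptyset$, it is less than $1$. Hence $a=1$ only for $\mathcal{P}=\mathbb{P}$.
\end{proof}

We close with four examples. The first two show that irrational primes do occur under \eqref{eq1.2}, and that the bounded remainder in Theorem \ref{th2} cannot be relaxed. The third contrasts our results with Diamond's criterion, and the last one indicates what is left open.

\begin{example}
Replace the prime $2$ by $\sqrt2$. Then
\[
N(x)=\lfloor x\rfloor+\lfloor x/\sqrt2\rfloor=(1+1/\sqrt2)x+O(1).
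\]
So \eqref{eq1.2} does not force all the generalized integers to be rational.
\end{example}

\begin{example}
Let $w$ be any positive, non-decreasing and unbounded function. Choose ordinary primes $r_j$ with $r_{j+1}\geq2r_j$ and $w(r_j)\geq2^{j}$, and delete them from $\mathbb{P}$. Put $a=\prod_j(1-1/r_j)$. For $r_n\leq x<r_{n+1}$, inclusion-exclusion gives
\[
N(x)=x\prod_{j\leq n}\Big(1-\frac1{r_j}\Big)+O(2^{n}),
\]
while $x\sum_{j>n}1/r_j\leq2$. Thus $N(x)=ax+O(w(x))$, although the system is not standard.
\end{example}

\begin{example}
Let $r_k$ be the $k$th ordinary prime and set $p_k=r_k+\epsilon_k$, where the numbers $0<\epsilon_k<1$ are algebraically independent. The prime counting function differs from the classical one by at most $1$. So \eqref{eq1.1} holds and the system has a positive density $a$. By Theorem \ref{th1}, $N(x)-ax$ is unbounded, however fast the $\epsilon_k$ tend to zero.

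More generally, suppose that the primes are chosen one after another from non-atomic conditional distributions, which may depend in any way on the earlier choices. Almost surely each new prime avoids the countably many numbers that are algebraic over the earlier ones. Hence \eqref{eq1.2} fails almost surely for any random construction of this kind.
\end{example}

\begin{example}
By Theorems \ref{th1} and \ref{th2}, a non-standard system with bounded remainder would have to meet two conditions. Its non-integral primes would have a divergent reciprocal sum, and yet all of its primes would be given by \eqref{eq1.3} in terms of a thin subsequence. Our arguments do not rule out such systems. A test case is the set of shifted primes $\{p+\alpha:p\in\mathbb{P}\}$ with $\alpha>0$ transcendental. None of its elements is an integer, but all of them lie in the field $\mathbb{Q}(\alpha)$, so that Corollary \ref{cor1} does not apply.
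\end{example}

\begin{thebibliography}{99}

\bibitem{AGL} M.~Aizenman, S.~Goldstein, J.~L.~Lebowitz, \emph{Bounded fluctuations and translation symmetry breaking in one-dimensional particle systems}, J. Stat. Phys. \textbf{103} (2001), 601--618.

\bibitem{besicovitch} A.~S.~Besicovitch, \emph{On the linear independence of fractional powers of integers}, J. London Math. Soc. \textbf{15} (1940), 3--6.

\bibitem{beurling} A.~Beurling, \emph{Analyse de la loi asymptotique de la distribution des nombres premiers g\'en\'eralis\'es}, Acta Math. \textbf{68} (1937), 255--291.

\bibitem{davenport} H.~Davenport, \emph{On some infinite series involving arithmetical functions}, Quart. J. Math. Oxford \textbf{8} (1937), 8--13.

\bibitem{DV} G.~Debruyne, J.~Vindas, \emph{On Diamond's $L^1$ criterion for asymptotic density of Beurling generalized integers}, Michigan Math. J. \textbf{68} (2019), 211--223.

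\bibitem{Diamond1977} H.~G.~Diamond, \emph{When do Beurling generalized integers have a density?}, J. Reine Angew. Math. \textbf{295} (1977), 22--39.

\bibitem{DMV} H.~G.~Diamond, H.~L.~Montgomery, U.~M.~A.~Vorhauer, \emph{Beurling primes with large oscillation}, Math. Ann. \textbf{334} (2006), 1--36.

\bibitem{DZ} H.~G.~Diamond, W.-B.~Zhang, \emph{Beurling generalized numbers}, Mathematical Surveys and Monographs 213, American Mathematical Society, Providence, RI, 2016.

\bibitem{erdos} P.~Erd\H{o}s, \emph{A survey of problems in combinatorial number theory}, Ann. Discrete Math. \textbf{6} (1980), 89--115.

\bibitem{hilberdink} T.~W.~Hilberdink, \emph{Generalised prime systems with periodic integer counting function}, Acta Arith. \textbf{152} (2012), 217--241.

\bibitem{kahane2017} J.-P.~Kahane, \emph{Conditions pour que les entiers de Beurling aient une densit\'e}, J. Th\'eor. Nombres Bordeaux \textbf{29} (2017), 681--692.

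\bibitem{lagarias} J.~C.~Lagarias, \emph{Beurling generalized integers with the Delone property}, Forum Math. \textbf{11} (1999), 295--312.

\bibitem{olofsson} R.~Olofsson, \emph{Properties of the Beurling generalized primes}, J. Number Theory \textbf{131} (2011), 45--58.

\bibitem{pavlenkov1} V.~Pavlenkov, \emph{Cram\'er's conjecture and Beurling's conjecture are incompatible}, arXiv:2611.36417.

\bibitem{pavlenkov2} V.~Pavlenkov, \emph{A counterexample to Beurling's conjecture}, arXiv:2611.37453. We refer to the version with this title; another version is entitled \emph{Beurling's uniqueness conjecture: when it fails and when it holds}.

\bibitem{rudin} W.~Rudin, \emph{Trigonometric series with gaps}, J. Math. Mech. \textbf{9} (1960), 203--227.

\bibitem{ruzsa} I.~Z.~Ruzsa, \emph{Beurling integers with lacunarity}, arXiv:2311.11127.

\end{thebibliography}

\end{document}
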